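\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{numbers,square,sort&compress}
\newcommand{\qhat}{\hat{q}}
\newcommand{\eq}[1]{Eq.~\ref{eq:#1}}
\newcommand{\Ord}{\mathcal{O}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}

\title{Time Dependent $\hat q$ from a Moving Light Quark String in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the transverse momentum broadening of a light quark jet as a function of the distance $x$ it has travelled, by quantizing the moving, falling string in AdS$_5$-Schwarzschild. Earlier time dependent results for light quarks were inferred from a string at rest. For a narrow jet with formation time $t_f$, in a plasma whose temperature may vary along the path, we obtain $\langle p_T^2\rangle$ through next-to-leading order in $t_f^2/x^2$. At constant temperature $\qhat(x)$ is, to logarithmic accuracy, the sum of an explicit recoil term and $(\pi^2/3)\sqrt\lambda\,T^4x\ln(x/t_f)$.

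The broadening is not Brownian. Over a short step in which the jet loses an energy $\Delta E$ we find $\langle\Delta p_T^2\rangle\simeq4.27\,\lambda^{1/6}T^{4/3}\Delta E^{2/3}$, with a closed form coefficient that is independent of the initial energy and opening angle. In AdS$_d$ the exponent is $4/(d+1)$.

Fast heavy quarks obey the same short distance law, which for them crosses over at long times to the known diffusive result.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A fast quark that crosses the quark-gluon plasma exchanges transverse momentum with it, and the rate $\qhat=d\langle p_T^2\rangle/dx$ enters most descriptions of jet quenching. At strong coupling this rate is known for probes that move forever at a fixed velocity. A lightlike Wilson loop gives $\qhat\simeq7.5\sqrt\lambda\,T^3$ \cite{LRW}. A heavy quark has $d\langle p_T^2\rangle/dt=2\pi\sqrt{\lambda\gamma}\,T^3$ \cite{Gubser,CST}, and its entire long time momentum transfer distribution has now been found \cite{RSW}. A light quark jet, however, is created at a definite time, widens, and stops. Its mean energy loss is understood \cite{CJKY,CR}, but its fluctuations were only estimated in \cite{CJKY} by borrowing the heavy quark results, and current phenomenology uses $\qhat\propto T^3$ \cite{Hybrid}. For a quark produced in a medium of length $L$, a scaling argument suggests $\qhat\sim\sqrt\lambda\,T^4L$ with an undetermined coefficient \cite{DMMWX}.

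Horowitz \cite{Horowitz}, building on work with Moerman \cite{MH}, proposed the time dependent light quark formula
\begin{equation}
\qhat_{MH}=\frac{2\pi\sqrt\lambda\,T^3}{(1-a/2)\,v},\label{eq:MH}
\end{equation}
where $v(t)$ is the quark velocity and $a(t)$ is the fraction of the local speed of light at which the string endpoint falls. The underlying calculation, like its later refinement \cite{Mes}, treats a string with no classical motion along the boundary. Its diffusion coefficient is then carried over to a jet with the Einstein relation. What does one find by quantizing the moving string itself?

We answer this question for narrow jets. The results are \eq{main} for a general temperature profile, \eq{qhat} for $\qhat(x)$ at constant temperature, and the short distance law \eq{law} in any dimension. Two earlier works are close to ours in method. Hofman and Maldacena \cite{HM} related the zero point motion of a string to angular fluctuations of the energy flow in vacuum. Arnold et al.\ \cite{ASVW} quantized a small closed string about a geodesic falling into the black brane, in order to study its tidal stretching.

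\section{Transverse Momentum of a Light Quark in AdS/CFT}
We proceed in four steps. We take the narrow jet limit of the string action, find an exact moving solution in vacuum together with its transverse modes, follow each mode through the plasma to the horizon, and sum over modes. We work to leading order at large $N_c$ and large $\lambda$, set the AdS radius to one, and write the string tension as $g=\sqrt\lambda/2\pi$.

The metric is $z^{-2}(-f\,dt^2+dx_3^2+d\mathbf y^2+dz^2/f)$, with $f=1-\mu z^4$ and $\mu=z_h^{-4}=(\pi T)^4$. Let $x=(t+x_3)/2$ and $x^-=t-x_3$. A jet of opening angle $\theta_0\ll1$ has $z,\mathbf y\sim\theta_0x$, $x^-\sim\theta_0^2x$ and $\mu z^4\sim\theta_0^2$. As $\theta_0\to0$ the metric becomes
\begin{equation}
ds^2=z^{-2}\left(-2\,dx\,dx^-+\mu z^4dx^2+dz^2+d\mathbf y^2\right).\label{eq:metric}
\end{equation}
This solves Einstein's equations for any function $\mu(x)$ \cite{JP}. The same limit of a slowly varying boosted brane with fluid velocity $\mathbf u$ gives $\mu=(\pi T)^4(1-u_3)^2/(1-\mathbf u^2)$, evaluated on the jet's path. We take $\mu=0$ for $x<0$. For $x>0$ we take $\mu$ positive, bounded and smooth on the scale of the path length.

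We use light cone gauge \cite{MTT}. The worldsheet time is $x$, and a point of the string is labelled by the energy $E\in[0,E_0)$ stored between it and the endpoint. The Lagrangian is
\begin{equation}
L=\frac12\int dE\left[\dot z^2+\dot{\mathbf y}^2+\mu z^4-\frac{g^2}{z^4}\left(z'^2+\mathbf y'^2\right)\right],
\end{equation}
where a dot is $\partial_x$, a prime is $\partial_E$, and $z'=\mathbf y'=0$ at the free endpoint $E=0$. The classical string has $\mathbf y=0$. It and each component $y$ of its transverse fluctuation obey
\begin{equation}
\ddot z=2\mu z^3-g^2z^{-2}(1/z)'',\qquad \ddot y=g^2\left(z^{-4}y'\right)'.\label{eq:eom}
\end{equation}
The transverse momentum of the segment $[0,E]$ satisfies
\begin{equation}
P(x,E)=\int_0^E\dot y\,d\tilde E,\qquad \dot P=g^2z^{-4}y'.\label{eq:P}
\end{equation}

In the narrow limit the horizon lies at $z=\infty$, which the point $E$ reaches at a finite position $x=X(E)$. The inverse function $E(x)$ is the energy left in the jet. Chesler and Rajagopal \cite{CR} showed that the energy carried through the horizon is the energy handed to hydrodynamic modes. We define the jet's transverse momentum by the same division of the string, so that each of its components is
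\begin{equation}
p(x)=P\big(x,E(x)\big).\label{eq:def}
\end{equation}
Like $E(x)$, it is meaningful at a resolution coarser than $1/T$. Fluctuations of $X(E)$ affect its variance only at higher order in $1/\sqrt\lambda$, because $P$ vanishes classically.

Signals travel along the string at the speed $|dE/dx|=g/z^2$, which vanishes at absorption. The curve $x=X(E)$ is therefore a spacelike future boundary of the worldsheet. No boundary condition is imposed on it and no thermal noise enters from it. The statistics of $p(x)$ are fixed by the state in which the string is made.

To specify that state, define
\begin{equation}
E=E_0\tanh\sigma,\qquad\theta=\theta_0\cosh\sigma,\qquad t_f=\frac{g}{E_0\theta_0^2},\qquad R=\sqrt{x^2+t_f^2}.
\end{equation}
Then $g\,\partial_E=t_f\theta^2\partial_\sigma$, and for any function $w(\sigma)$
\begin{equation}
g^2(w/\theta)''=t_f^2\theta^3\left(\partial_\sigma^2w-w\right).\label{eq:id}
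\end{equation}
The case $w=1$, together with $\ddot R=t_f^2/R^3$, shows that
\begin{equation}
z_v=\theta R\label{eq:vac}
\end{equation}
solves \eq{eom} exactly when $\mu=0$. At $x=0$ this is a straight vertical string, as in \cite{MH}, but it moves along $x_3$ with energy $E_0$. After the formation time $t_f$ each point falls at its own angle $\theta$.

With $x=t_f\tan\tau$ the coordinates $(\tau,\sigma)$ are conformal, and the induced metric is $\tanh^2\!\sigma\,(d\sigma^2-d\tau^2)$. This is the metric of the known one soliton string \cite{JJKV}; see also \cite{KT}. Since $0\le\tau<\pi/2$, a point feels only initial data within $\pi/2$ of it in $\sigma$. The wide angle tail of the string, where \eq{metric} fails, is thus irrelevant.

On this background the action for $y$ is $\frac g2\int d\tau\,d\sigma\,z_v^{-2}[(\partial_\tau y)^2-(\partial_\sigma y)^2]$. The field $\psi=\sqrt g\,y/z_v$ is canonically normalized and obeys
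\begin{equation}
\left(\partial_\tau^2-\partial_\sigma^2+2\tanh^2\!\sigma\right)\psi=0,\qquad\partial_\sigma\psi|_{\sigma=0}=0.
\end{equation}
The potential is of P\"oschl--Teller form. Its one bound state, $\sech\sigma$ with frequency $1$, gives $y\propto1$ and $y\propto x$. These solve \eq{eom} in any medium and merely shift or rotate the jet axis, so we remove them by measuring momenta from the initial axis. The remaining modes, with $k>0$ and $\omega_k=\sqrt{k^2+2}$, are
\begin{equation}
y_k^v=\frac{\theta R\,\left(k\cos k\sigma-\tanh\sigma\sin k\sigma\right)}{\sqrt{\pi g\,\omega_k(1+k^2)}}\;e^{i\omega_k(\pi/2-\tau)}.\label{eq:modes}
\end{equation}
The potential does not depend on $\tau$, so these modes have a preferred ground state. We take the jet to enter the plasma in that state.

The numerator of \eq{modes} can be integrated using $\sech\sigma\,(k\cos k\sigma-\tanh\sigma\sin k\sigma)=\partial_\sigma(\sech\sigma\sin k\sigma)$. In vacuum the momentum \eq{P} of mode $k$ then tends, as $x\to\infty$, to
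\begin{equation}
P_k^v=\frac{\sin k\sigma}{\theta\,t_f}\sqrt{\frac{g}{\pi\omega_k(1+k^2)}},\qquad g^2P_k^{v\,\prime\prime}=-(1+k^2)\,t_f^2\theta^4P_k^v,\label{eq:Pv}
\end{equation}
where the second relation follows from \eq{id}. Let $y_k$ be the solution in the plasma that equals $y^v_k$ for $x<0$, and let $P_k$ be its momentum at absorption. Summing over the two transverse directions,
\begin{equation}
\langle p_T^2\rangle(x)=2\int_0^\infty dk\,\big|P_k\big(E(x)\big)\big|^2.\label{eq:sum}
\end{equation}

We evaluate \eq{sum} by matched asymptotic expansion in $\epsilon=t_f/X$ at fixed $\sigma>0$. The hierarchy of scales is $1/T\ll t_f\ll X$. We first need the background. Writing $z=z_v(1+\zeta)$ and linearizing \eq{eom} gives
\begin{equation}
\left(\partial_\tau^2-\partial_\sigma^2+4\right)\zeta=2\mu\theta^2t_f^4\sec^6\!\tau .
\end{equation}
Hence $\zeta=\Ord(\mu\theta^2R^4)=\Ord(R^4/X^4)$ for $x\ll X$. For $x\gg t_f$, on the other hand, both $z_v-\theta x$ and the tension term in \eq{eom} are proportional to $t_f^2$. The two ranges overlap, so at $x\sim X$ each point follows, up to relative $\Ord(\epsilon^2)$, the null geodesic
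\begin{equation}
\ddot z_g=2\mu z_g^3,\qquad z_g(0)=0,\qquad\dot z_g(0)=\theta,\label{eq:geo}
\end{equation}
as in \cite{CR}. The position at which $z_g$ diverges is $X$.

There are three ranges of wavelength. Consider first the long wavelengths, $k<k_1\equiv\epsilon^{-1/2}$, for which $\kappa\equiv\omega_k\epsilon\ll1$. Set $z^{-4}=0$ after absorption and let $V=z^{-4}-z_v^{-4}$. The estimate of $\zeta$ shows that $V=\Ord(\theta^{-4}X^{-4})$ all the way down to $x=0$. Integrating \eq{P} and subtracting the vacuum result gives, exactly,
\begin{equation}
P_k-P_k^v=g^2\int_0^\infty dx\left[V\,y_k^{v\,\prime}+z^{-4}\left(y_k-y_k^v\right)'\right].\label{eq:born}
\end{equation}
We measure both terms against the envelope of $P_k^v$. Each $g\,\partial_E$ is of order $\omega_kt_f\theta^2$, so the first term is $\Ord(\kappa^2)$. The difference $y_k-y^v_k$ is sourced by $g^2(Vy_k^{v\,\prime})'$ and is therefore $\Ord(\kappa^2R^2/X^2)$ relative to $y_k^v$. This makes the second term $\Ord(\kappa^4\ln\epsilon)$.

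In the first term we use $Re^{i\omega_k(\pi/2-\tau)}=x+\Ord(\omega_kt_f)$ to replace $y_k^v$ by $xP_k^{v\,\prime}$, and we evaluate $V$ on the geodesic. Both steps cost $\Ord(\kappa^3)$. With \eq{Pv} we obtain
\begin{equation}
|P_k|^2\simeq|P_k^v|^2\left[1+(1+k^2)\,t_f^2B\right],\qquad
B=2\int_0^\infty dx\left[\frac1{x^3}-\frac{\theta^4x}{z_g^4}\right],\label{eq:long}
\end{equation}
with error $\Ord(\kappa^3)$. Since $z_g\ge\theta x$, we have $B\ge1/X^2$ in any medium.

Consider next $k>k_1$. The vacuum mode is now a sum of two waves $e^{\pm ik\sigma}$, whose local wave number in $E$ is $q=kt_f\theta^2/g$. The medium acts at $x\gg t_f$, and from there on a signal covers only $\Delta\sigma\lesssim t_f/x\ll1$. We may therefore drop the $E$ dependence of the background. With $\nu=kt_f$, the amplitude $Y$ of each wave solves
\begin{equation}
\ddot Y+\frac{\nu^2\theta^4}{z_g^4}\,Y=0,\qquad Y\to x\,e^{i\nu/x}\quad(x\to0).\label{eq:Y}
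\end{equation}
In vacuum $Y=xe^{i\nu/x}$ exactly, and $\dot Y\to1$ at late times. The plasma thus multiplies the power in each wave by
\begin{equation}
F(\nu)=|\dot Y(X)|^2.
\end{equation}
The neglected gradients change $F-1$ by a relative amount that vanishes as $k\to\infty$ and $\epsilon\to0$. The argument following \eq{born} gives $F=1+B\nu^2+\Ord(\nu^3)$, so the two ranges match.

Consider finally the shortest wavelengths, $q\to\infty$. Here we need neither $\epsilon\ll1$ nor the particular solution \eq{vac}. We assume only that the background is smooth and that these wavelengths are initially unexcited. We may also work in AdS$_d$ for any $d\ge4$, by replacing $\mu z^4$ with $(z/z_h)^{d-1}$, where $z_h=(d-1)/4\pi T$.

Near absorption the tension term in \eq{eom} is smaller than the gravitational one by a factor $\Ord(g^2X'^2/z^4)$. Therefore $\dot z\simeq(z/z_h)^{(d-1)/2}$, whatever the earlier history was. The remaining conformal time is
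\begin{equation}
\rho\equiv g\int_x^X\frac{d\tilde x}{z^2}=\frac{hg}{z_h}\left(\frac{z_h}z\right)^{1/h},\qquad h=\frac2{d+1},\label{eq:rho}
\end{equation}
with $z_h$ evaluated at $X$. A mode stays adiabatically in its ground state until $q\rho\sim1$. At that moment $X-x\propto q^{-(d-3)/(d+1)}$, while $X$ varies over one wavelength only by $X'/q$. The background is thus homogeneous as $q\to\infty$, and the mode equation is $\partial_\rho(\rho^{2h}\partial_\rho y)+q^2\rho^{2h}y=0$.

This is a Bessel equation, as is familiar for strings in singular plane waves \cite{PRT}. The positive frequency solution with the ground state normalization $|y_q|^2\to z^2/2gq$ is
\begin{equation}
y_q=z\sqrt{\frac{\pi\rho}{4g}}\;H^{(1)}_{h-1/2}(q\rho)\,e^{iqE}.
\end{equation}
We use $\partial_x=-gz^{-2}\partial_\rho$ and $\partial_w(w^{-n}H^{(1)}_n)=-w^{-n}H^{(1)}_{n+1}$. The power spectrum of $P$, with measure $dq/2\pi$, is
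\begin{equation}
S(q)=\frac{|\dot y_q|^2}{q^2}=\frac{\pi g\rho}{4z^2}\left|H^{(1)}_{h+1/2}(q\rho)\right|^2
\xrightarrow{\rho\to0}\frac{\Gamma(h+\frac12)^2}{2\pi}\,\frac{g}{z_h^2\,q}\left(\frac{2z_h}{hgq}\right)^{2h}.\label{eq:S}
\end{equation}
Modes with $1/q\gg g/z_h$ reach this limit at $z\ll z_h$, where \eq{metric} still holds. For $d=5$, comparing with the vacuum spectrum $\propto q^{-3}$ shows that $F\propto\nu^{4/3}$ at large $\nu$.

\eq{S} fixes the momentum exchanged over a short step in which the jet loses an energy $\Delta E$. Each of the $d-3$ transverse directions contributes $\frac2\pi\int_0^\infty S(q)(1-\cos q\Delta E)\,dq$. Modes below any fixed $q$ add only $\Ord(\Delta E^2)$, which is subleading. Using $\int_0^\infty w^{-1-2h}(1-\cos w)\,dw=\pi/[2\Gamma(1+2h)\sin\pi h]$, we find
\begin{equation}
\langle\Delta p_T^2\rangle=\frac{(d-3)\,\Gamma(h+\frac12)^2}{2\pi\,\Gamma(1+2h)\sin\pi h}\,\frac g{z_h^2}\left(\frac{2z_h\Delta E}{hg}\right)^{4/(d+1)}.\label{eq:law}
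\end{equation}
In AdS$_5$ this is
\begin{equation}
\langle\Delta p_T^2\rangle=C\,\lambda^{1/6}\,T^{4/3}\,\Delta E^{2/3},\qquad C=\frac{2^{4/3}\,3^{1/6}\,\Gamma(5/6)^2}{\Gamma(5/3)}\simeq4.27.\label{eq:law5}
\end{equation}
For our jet the power law sets in at $\nu\sim X$. Away from the stopping point, and up to a logarithm, \eq{law5} therefore holds for steps $1/T\ll\Delta x\ll t_f$.

We can now assemble \eq{sum}. By \eq{Pv}, the terms $|P_k^v|^2$ sum to $gG(\sigma)/\pi\theta^2t_f^2$, where
\begin{equation}
G(\sigma)=\int_0^\infty\frac{(1-\cos2k\sigma)\,dk}{(1+k^2)\sqrt{k^2+2}},\qquad G(0)=0,\qquad G(\infty)=\frac\pi4.
\end{equation}
In units of $g/\pi\theta^2$, the corrections from $k<k_1$ and from $k>k_1$ are, as $\epsilon\to0$,
\begin{align}
B\int_0^{k_1}\frac{1-\cos2k\sigma}{\sqrt{k^2+2}}\,dk&\to B\left[\ln(\sqrt2\,k_1)-K_0(2\sqrt2\,\sigma)\right],\\
\int_{k_1t_f}^\infty\frac{F(\nu)-1}{\nu^3}\,d\nu&\to B\ln\frac{\ell}{\sqrt2\,k_1t_f}.\label{eq:ell}
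\end{align}
\eq{ell} defines a length $\ell$ that depends only on the geodesic. It is finite because of the two limits of $F$ found above. The error in \eq{long} integrates to $\Ord(Bk_1\epsilon)$. The interference between the two waves at $k>k_1$ oscillates in $k$ and integrates to $\Ord(B/k_1)$. Both vanish relative to $B$, and $k_1$ cancels in the sum:
\begin{equation}
\boxed{\;\langle p_T^2\rangle=\frac{\sqrt\lambda}{2\pi^2\theta^2}\left\{\frac{G(\sigma)}{t_f^2}+B\left[\ln\frac{\ell}{t_f}-K_0(2\sqrt2\,\sigma)+o(1)\right]\right\}.\;}\label{eq:main}
\end{equation}
Here $\tanh\sigma=E(x)/E_0$ is the exact surviving energy fraction, and $\theta=\theta_0\cosh\sigma$. The leading term depends on the medium only through $E(x)$. The second follows from the ordinary differential equations \eq{geo} and \eq{Y}.

At constant temperature $B$ can be found exactly. Now $\dot z_g^2=\theta^2+\mu z_g^4$, so that
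\begin{equation}
X=\frac{c}{\pi T\sqrt\theta},\qquad c=\int_0^\infty\frac{dw}{\sqrt{1+w^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.
\end{equation}
The jet stops at $x_s=c/(\pi T\sqrt{\theta_0})$, and $\sech\sigma=x^2/x_s^2$ up to relative $\Ord(\epsilon^2)$. The geodesic also obeys $\partial_x^2z_g^{-2}=6\theta^2z_g^{-4}+2\mu$. We multiply this by $x$ and integrate by parts. Both $z_g^{-2}$ and its derivative vanish at $X$, and $z_g^{-2}=(\theta x)^{-2}+\Ord(x^2)$ near zero, so
\begin{equation}
6\theta^2\int_\delta^X\frac{x\,dx}{z_g^4}=\frac3{\theta^2\delta^2}-\mu X^2+\Ord(\delta^2).
\end{equation}
Hence $B=\mu\theta^2X^2/3$. \eq{Y} now contains the single scale $X$, so $\ell=bX$ with $b$ a pure number. \eq{main} becomes
\begin{equation}
\langle p_T^2\rangle=\frac{E_0}{\pi t_f}\,\frac{G(\sigma)}{\cosh^2\!\sigma}+\frac{\pi^2}6\sqrt\lambda\,T^4x^2\left[\ln\frac{bx}{t_f}-K_0(2\sqrt2\,\sigma)+o(1)\right].\label{eq:static}
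\end{equation}
Differentiating, with $d\sigma/dx=-2\coth\sigma/x$, we arrive at
\begin{equation}
\boxed{\;\qhat(x)=\pi^2\sqrt\lambda\,T^4x\left[\frac{x^2}{c^4t_f^2}\left(2G-\coth\sigma\,\frac{dG}{d\sigma}\right)+\frac13\ln\frac x{t_f}+\Ord(1)\right],\;}\label{eq:qhat}
\end{equation}
where $\cosh\sigma=x_s^2/x^2$. The $\Ord(1)$ remainder contains $b$, the Bessel function, and the $\Ord(\epsilon^2)$ correction to $E(x)$.

\section{Transverse Momentum of a Heavy Quark in AdS/CFT}
The trailing string provides a check of the definition \eq{def} and of the normalization of \eq{S}. Its state is fixed by regularity at its worldsheet horizon, and it can be treated in the full black brane metric. That horizon lies at $z_s=z_h/\sqrt\gamma$ and has temperature $T_s=T/\sqrt\gamma$ \cite{Gubser,CST}. Fluctuations on both sides of it were studied in \cite{CKT}.

After a $z$ dependent shift $t\to\tilde t$, the transverse action of \cite{CST,CKT} takes the conformal form with weight $g/z^2$ in the coordinates $\tilde t$ and
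\begin{equation}
r=\gamma\;\mathrm{PV}\!\int_z^\infty\frac{d\tilde z}{\tilde z^4/z_s^4-1}.
\end{equation}
The accumulated momentum flux $P$ is defined by $\partial_{\tilde t}P=gz^{-2}\partial_ry$ and $\partial_rP=gz^{-2}\partial_{\tilde t}y$. At frequency $\omega$ it obeys $\partial_r(z^2\partial_rP)+\omega^2z^2P=0$. Let $\Phi_\omega$ be the solution in $z>z_s$ that tends to $e^{i\omega r}$ as $z\to z_s$.

Near $z_s$, the field $z_sP/\sqrt g$ is free and massless. Its outgoing part $\varphi$ has the regular correlator $-\frac1{4\pi}\ln|U-U'|$, where $U=-e^{-2\pi T_s(\tilde t+r)}$ for $z<z_s$ and $U$ has the opposite sign for $z>z_s$. Call the two pieces $\varphi_<$ and $\varphi_>$. Fourier transforming, each has the symmetrized spectrum $\coth(\omega/2T_s)/4\omega$, and their cross spectrum is $1/[4\omega\sinh(\omega/2T_s)]$.

The wave $\varphi_<$ is totally reflected by the condition $y=0$ at the quark, and it returns through $z_s$ with a phase $e^{i\chi_\omega}$. In $z>z_s$ we therefore have $P=(\sqrt g/z_s)(e^{i\chi_\omega}\Phi_\omega\varphi_<+\Phi^*_\omega\varphi_>)$, whose spectrum at $z=z_h$ is
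\begin{equation}
S_{HQ}(\omega)=\frac{g}{2\omega z_s^2}\,\frac{|\Phi_\omega|^2\cosh(\omega/2T_s)+\mathrm{Re}\big(e^{i\chi_\omega}\Phi_\omega^2\big)}{\sinh(\omega/2T_s)}.\label{eq:HQ}
\end{equation}

At $\omega=0$ a constant $P$ satisfies both the wave equation and the condition at the quark, so $\Phi_0=e^{i\chi_0}=1$. The long time rate is then
\begin{equation}
\frac{d\langle p_T^2\rangle}{dt}=\lim_{\omega\to0}2\omega^2S_{HQ}=\frac{4gT_s}{z_s^2}=2\pi\sqrt{\lambda\gamma}\,T^3,
\end{equation}
which is the value obtained from the boundary force correlator \cite{Gubser,CST}.

For $\omega\gg T_s$, \eq{HQ} reduces to $g|\Phi_\omega|^2/2\omega z_s^2$ up to exponentially small terms. If also $\gamma\gg1$, the WKB form $|\Phi_\omega|=z_s/z$ holds out to $z\gg z_s$, where $r=z_h^4/3\gamma z^3$. There it matches onto the Hankel solution
\begin{equation}
|\Phi_\omega|^2=\frac{z_s^2}{z^2}\,\frac{\pi\omega r}2\left|H^{(1)}_{5/6}(\omega r)\right|^2.
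\end{equation}
The drag power is $W=g\gamma/z_h^2$, so \eq{rho} reads $\rho=Wr$, and $S_{HQ}(\omega)=S(\omega/W)/W$. This is \eq{S}, including its coefficient. A fast heavy quark thus obeys \eq{law5} for $1/T\ll\Delta x\ll\sqrt\gamma/T$.

\section{Conclusions and Outlook}
For heavy quarks, \eq{law5} bears on the suggestion in \cite{Horowitz} that the growth of the fluctuations with $\gamma$ comes from holding the velocity fixed. The broadening per unit length over a short step is
\begin{equation}
\frac{\langle\Delta p_T^2\rangle}{\Delta x}=C\,\lambda^{1/6}T^{4/3}\left|\frac{dE}{dx}\right|^{2/3}\Delta x^{-1/3}.
\end{equation}
With the heavy quark drag and $\Delta x\sim\sqrt\gamma/T$, this is of order $\sqrt{\lambda\gamma}\,T^3$. The same formula holds for a light quark on which no external field acts. Growth of the fluctuations with the rate of energy loss therefore needs no such field.

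For light quarks, the two terms of \eq{qhat} have different origins. The first is the recoil of the jet against the part of itself that the plasma has absorbed. In any medium it equals $|dE/dx|/2t_f$ while the fractional energy loss is small. It turns negative near $x_s$, because a stopped jet carries no momentum. The second term arises because the plasma weakens the tension that would otherwise undo short wavelength momentum fluctuations. It has the scaling anticipated in \cite{DMMWX}, enhanced by a logarithm whose coefficient $\pi^2/3$ is independent of $E_0$ and $\theta_0$.

Neither term reduces to \eq{MH}. The Hawking quanta that drive a string at rest cannot climb from the black brane horizon up a moving string. At leading order in $\epsilon$ we instead have $y=xP'$, so the energy centroid of the jet has the ballistic mean square displacement $s^2(x)=x^2\langle p_T^2\rangle/E^2(x)$. Over short steps $p(x)$ is a fractional Brownian motion with Hurst exponent $1/3$, in which adjacent equal kicks have the correlation coefficient $2^{-1/3}-1$. The exponent in \eq{law} takes the diffusive value only when formally continued to $d=3$. An energy loss model should therefore use the accumulated variance, \eq{main}, and should not treat \eq{qhat} as a rate of independent kicks.

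Three matters remain open. The function $G$ and the Bessel term belong to the ground state of \eq{vac}, and another preparation of the jet will change them, whereas the coefficient of the logarithm and \eq{law} involve only short wavelengths. The number $b$ is fixed by \eq{Y} and \eq{ell}, but we have not evaluated it. Lastly, we have defined the jet's momentum through the flux into the horizon. Deriving its fluctuations from the boundary stress tensor, as was done for the mean energy in \cite{CR}, would connect our results to fluctuations of the jet's wake.

\end{document}
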